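# Small symplectic balls in $\mathbb{CP}^2$: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anjos, Kędra and Pinsonnault proved that the space of $n$ disjoint symplectic balls of total capacity less than $1$ in $\mathbb{CP}^2$ is homotopy equivalent to the configuration space of $n$ points. We give a short direct proof. It replaces the equation defining a symplectic embedding by an open condition, and constructs a homotopy inverse to the resulting inclusion from Gromov's pencils of lines and Moser's method.

## 1. Introduction

Let $X=\mathbb{CP}^2$, with the Fubini–Study form $\omega$ normalized so that a line has area $1$. Let $\omega_0$ and $J_0$ be the standard symplectic and complex structures of $\mathbb C^2$. Fix $n\ge1$ and $\delta_1,\dots,\delta_n>0$, and put
$$B_i=\{z\in\mathbb C^2:\pi|z|^2\le\delta_i\},\qquad B=B_1\sqcup\dots\sqcup B_n,\qquad G=\prod_i\operatorname{Symp}(B_i).$$
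Let $\mathcal E$ be the space of symplectic embeddings $\phi=(\phi_1,\dots,\phi_n):B\to X$. Spaces of maps and tensors carry the $C^\infty$ topology. The quotient $\mathcal E/G$ is the space of unparametrized balls.

**Theorem 1** (Anjos–Kędra–Pinsonnault [2, Theorem 1.1]). *If $\delta_1+\dots+\delta_n<1$, then $\mathcal E/G$ is homotopy equivalent to the space $\operatorname{Conf}(n,X)$ of ordered configurations of $n$ points in $X$.*

**Previous work.** McDuff [11] proved that $\mathcal E$ is connected. Theorem 1 is due to Pinsonnault [16] for $n\le2$, and to Anjos, Kędra and Pinsonnault, first for $n\le4$ [1] and then for all $n$ [2].

The proof in [2] is the only one I know for general $n$. It compares spaces of almost complex structures on symplectic blow-ups as the capacities vary, and then lets the capacities tend to zero. It relies on:

- Taubes's existence theorem for holomorphic curves;
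- tame inflation along curves of square $0$ and $-1$;
- uniqueness of cohomologous symplectic forms on rational surfaces, and connectedness of $\mathcal E$;
- the comparison of ball stabilizers with symplectomorphism groups of blow-ups [10];
- the stability theory of [3].

**What is new.** The proof below uses none of these. The capacities stay fixed, and the only holomorphic curves needed are lines in $\mathbb{CP}^2$.

A 2-form $\tau$ *tames* an almost complex structure $J$ if $\tau(v,Jv)>0$ for all $v\neq0$. Define the space of *tame embeddings*
$$\mathcal T=\{\text{smooth embeddings }\phi:B\to X\ \text{ such that }\ \phi^*\omega\text{ tames }J_0\}.$$
It is open in $C^\infty(B,X)$ and contains $\mathcal E$. Unlike $\mathcal E$, it is preserved by the shrinking
$$\phi^r(z)=\phi(rz),\qquad 0<r\le1,$$
so its homotopy type is easy to find. Theorem 1 thus reduces to the following statement.

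**Theorem 2.** *If $\delta_1+\dots+\delta_n<1$, then the inclusion $\mathcal E\hookrightarrow\mathcal T$ is a homotopy equivalence.*

The homotopy inverse is built as follows. Given $\phi\in\mathcal T$, choose an $\omega$-tame $J$ for which $\phi$ is holomorphic. The pencils of $J$-lines through the $n$ centres produce a closed form that tames $J$, is cohomologous to $\omega$, and makes $\phi^r$ symplectic for some small $r$. Moser's method carries this form back to $\omega$. Every choice lies in a convex set, so all choices can be made continuously in $\phi$.

Three ideas are borrowed. Using the convexity of taming forms to handle families is due to McDuff [12]. Adding the pull-back of an area form on the base of a fibration goes back to Thurston [18]; here it takes the place of inflation. Standardizing a taming form near an exceptional curve and then filling in a ball is due to McDuff and Polterovich [13]. We prove the versions that we need. The separate wall-crossing theorem for nine balls in [2] is not treated here.

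## 2. Standard facts

We quote positivity of intersections and the following three four-dimensional results. The third is used only in the last step, to divide by $G$, and it is also used in [2].

**(F1) Lines** (Gromov [7, 2.4.A]; see also [17, §§2.E, 3.A]). Let $J$ be an $\omega$-tame almost complex structure on $X$. A *$J$-line* is a $J$-holomorphic curve of degree one. Every $J$-line is an embedded sphere. Two distinct points lie on exactly one $J$-line, and each complex line in a tangent space of $X$ is tangent to exactly one $J$-line.

**(F2) Spheres of square zero** ([8]; see also [19, Chapter 2]). In an almost complex 4-manifold, an embedded holomorphic sphere $S$ with $S\cdot S=0$ has a neighbourhood diffeomorphic to $S\times D^2$, with $S=S\times\{0\}$, in which every $S\times\{w\}$ is a holomorphic curve.

**(F3) Reparametrizations** (Lalonde–Pinsonnault [10, Lemma 2.1]). For a single ball in a symplectic 4-manifold, the map from symplectic embeddings to unparametrized balls has continuous local sections, and the inclusion $\mathrm U(2)\subset\operatorname{Symp}(B_i)$ is a homotopy equivalence.

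We also use four general tools.

**(T1) Convex choices.** Let $Y$ be metrizable, and let $C_y$, $y\in Y$, be convex subsets of a Fréchet space. If a continuous choice $y\mapsto c(y)\in C_y$ exists near each point of $Y$, then one exists on all of $Y$. Indeed, one can patch the local choices with a partition of unity.

**(T2) Tame structures form a convex set** (Sévennec; see [4, §1.1]). Let $I$ be the standard complex structure of $X$. The map $J\mapsto(J+I)^{-1}(J-I)$ identifies the $\omega$-tame complex structures on $T_xX$ with the open unit ball in the space of $I$-antilinear endomorphisms. We take convex combinations of tame structures in this chart.

**(T3) Isotopy extension** ([14], [5]). Let $\phi:B\to X$ be a smooth embedding. Embeddings $\psi$ near $\phi$ can be written as $\psi=g_\psi\circ\phi$, where $g_\psi\in\operatorname{Diff}(X)$ depends continuously on $\psi$ and $g_\phi=\mathrm{id}$.

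**(T4) Moser's method** ([9]). Let $\tau$ be a closed 2-form cohomologous to $\omega$, such that $\tau$ and $\omega$ tame a common $J$. The forms $(1-t)\omega+t\tau$, $0\le t\le1$, tame $J$ and so are symplectic. Hence there are diffeomorphisms $m^\tau_t$ of $X$ with
$$m_0^\tau=\mathrm{id},\qquad (m_t^\tau)^*\omega=(1-t)\omega+t\tau .$$
We use the Hodge primitive of $\tau-\omega$ for a fixed metric, so that $m^\tau_t$ depends continuously on $(\tau,t)$.

## 3. Taming forms

There are no parameters in this section. Fix an $\omega$-tame $J$ on $X$ and a smooth embedding $\phi:B\to X$ with $\phi^*J=J_0$. Put $p_i=\phi_i(0)$ and $X^\circ=X\setminus\{p_1,\dots,p_n\}$. Consider the convex set
$$\mathcal C(J,\phi)=\{\tau\in\Omega^2(X):\ d\tau=0,\ \ [\tau]=[\omega],\ \ \tau\text{ tames }J,\ \ \phi^*\tau=\omega_0\}.$$

**Proposition 3.**

(a) *If $\mathcal C(J,\phi)\ne\emptyset$, then $\mathcal C(J,\phi^r)\neq\emptyset$ for every $r\in(0,1]$.*

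(b) *If $\sum\delta_i<1$, then $\mathcal C(J,\phi^r)\neq\emptyset$ for some $r\in(0,1]$.*

### Filling in a ball

On $\mathbb C^2\setminus\{0\}$ put
$$h=\pi|z|^2,\qquad \lambda_0=\tfrac12\sum_k(x_k\,dy_k-y_k\,dx_k),\qquad\alpha=\lambda_0/h .$$
Then $\omega_0=d(h\alpha)$ and $d\alpha=q^*\sigma$, where $q$ is the projection to $\mathbb{CP}^1$ and $\sigma$ is the Fubini–Study form of area $1$.

For a smooth function $f$ of one variable, let
$$\omega_f=d(f(h)\alpha)=f'(h)\,dh\wedge\alpha+f(h)\,d\alpha.$$
Split a tangent vector at $z$ as $v=v'+v''$, with $v'\in\mathbb Cz$ and $v''\perp\mathbb Cz$. By unitary invariance it suffices to compute at $z=(|z|,0)$, where one finds
$$\omega_f(v,J_0v)=f'(h)\,|v'|^2+\frac{f(h)}h\,|v''|^2 .$$
Thus $\omega_f$ tames $J_0$ exactly when $f>0$ and $f'>0$.

**Lemma 4.** *Let $\tau$ be a closed 2-form on $X^\circ$ that tames $J$ and is cohomologous to $\omega|_{X^\circ}$. Suppose that for each $i$ there are $b_i\in(0,\delta_i]$ and a smooth function $f_i$ on $(0,b_i]$ such that*
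$$\phi_i^*\tau=\omega_{f_i}\ \text{ on }\{0<h\le b_i\},\qquad f_i(b_i)>\delta_i .$$
*Then $\mathcal C(J,\phi^r)\ne\emptyset$ whenever $r^2\delta_i<b_i$ for all $i$.*

*Proof.* Tameness gives $f_i'>0$. Since $r^2\delta_i<b_i$ and $\delta_i<f_i(b_i)$, there is a smooth function $\hat f_i$ on $[0,b_i]$ with positive derivative that equals $x/r^2$ for $x\le r^2\delta_i$ and equals $f_i$ near $b_i$.

Replace each $\omega_{f_i}$ by $\omega_{\hat f_i}$. The new form tames $J$. In the chart $\phi_i$ it equals $r^{-2}\omega_0$ on $rB_i\setminus\{0\}$. It therefore extends to a closed taming form $\hat\tau$ on $X$ with $(\phi^r)^*\hat\tau=\omega_0$.

The 1-forms $(\hat f_i-f_i)(h)\,\alpha$ extend by zero to $X^\circ$, so $\hat\tau-\tau$ is exact there. Since $H^2(X;\mathbb R)\to H^2(X^\circ;\mathbb R)$ is injective, $[\hat\tau]=[\omega]$. ∎

*Proof of Proposition 3(a).* Let $\tau\in\mathcal C(J,\phi)$, and choose a 1-form $\lambda$ on $X$ with $\phi^*\lambda=\lambda_0$. For small $\varepsilon>0$ the form $\tau+\varepsilon\,d\lambda$ still tames $J$. Lemma 4 applies to it with $f_i(x)=(1+\varepsilon)x$ and $b_i=\delta_i$, and covers all $r<1$. ∎

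### The pencil through a point

Since $J$ is standard in the chart $\phi_i$, we can form the complex blow-up $X_i$ of $X$ at the single point $p_i$. Its exceptional curve is $E_i=\mathbb{CP}^1$. We write $J$ also for the induced almost complex structure on a blow-up.

**Lemma 5.** *There is a closed 2-form $\eta_i$ on $X_i$ that satisfies $\eta_i(v,Jv)\ge0$ for all $v$, restricts to $\sigma$ on $E_i$, and is cohomologous to $\omega$ on $X_i\setminus E_i=X\setminus\{p_i\}$.*

*Proof.* By (F1), the proper transforms of the $J$-lines through $p_i$ partition $X_i$. They are homologous embedded holomorphic spheres of square zero, and each meets $E_i$ once, transversally. Let $P:X_i\to E_i$ send each of them to its intersection with $E_i$.

Apply (F2) to a fibre of $P$. Each sphere $S\times\{w\}$ meets some fibre and has intersection number zero with it. By positivity of intersections it equals that fibre. As $E_i$ is transverse to the fibres, it follows that $P$ is a smooth submersion.

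Put $\eta_i=P^*\sigma$. This form is closed and restricts to $\sigma$ on $E_i$. Since $\ker dP$ is $J$-invariant, $TX_i/\ker dP$ is a complex line bundle, on which $\eta_i$ is a nowhere vanishing area form. This area form is positive along $E_i$, hence everywhere. Thus $\eta_i(v,Jv)\geq 0$.

Finally, a $J$-line missing $p_i$ generates $H_2(X\setminus\{p_i\})$. It has intersection number one with the fibres, so $\eta_i$ has integral $1$ over it, as does $\omega$. ∎

*Proof of Proposition 3(b).* Let $\widetilde X$ be the complex blow-up at all the points $p_i$. Pull back $\omega$ and the $\eta_i$ by the holomorphic blow-down maps $\widetilde X\to X$ and $\widetilde X\to X_i$, and set
$$\Omega=\Big(1-\sum_i\delta_i\Big)\,\omega+\sum_i\delta_i\,\eta_i .\tag{1}$$
Every term is nonnegative on pairs $(v,Jv)$. For $v\ne0$, the first term is positive unless $v$ is tangent to some $E_i$, and in that case the term $\delta_i\eta_i$ is positive. So $\Omega$ tames $J$. It restricts to $\delta_i\sigma$ on $E_i$, and it is cohomologous to $\omega$ on $X^\circ=\widetilde X\setminus\bigcup E_i$.

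It remains to make $\Omega$ standard near each $E_i$. The blown-up ball $\widetilde B_i$ is a disc bundle $q:\widetilde B_i\to E_i$ with fibre norm $|z|$. On it, the model form
$$\Omega_i=\omega_0+\delta_i\,q^*\sigma$$
tames $J$, for the same reason as $\Omega$, and also restricts to $\delta_i\sigma$ on $E_i$. The Poincaré lemma for the fibrewise contraction onto $E_i$ gives $\Omega_i-\Omega=d\beta$, where $\beta$ is a smooth 1-form on $\widetilde B_i$ vanishing at every point of $E_i$. In a fixed Riemannian metric on $\widetilde B_i$, we therefore have $|\beta|\le C|z|$. The function $|z|$ is Lipschitz in this metric.

Fix a smooth $\kappa:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and to $0$ on $[\frac12,\infty)$. For small $\varepsilon>0$, the function $\chi=\kappa(|z|^\varepsilon)$ equals $1$ near $E_i$ and is supported in the interior of $\widetilde B_i$. It satisfies $|d\chi|\le C'\varepsilon/|z|$, with $C'$ independent of $\varepsilon$. Now
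$$\Omega+d(\chi\beta)=\big[(1-\chi)\Omega+\chi\Omega_i\big]+d\chi\wedge\beta .$$
By compactness, the bracket is at least $c|v|^2$ on $(v,Jv)$, with $c>0$ independent of $\varepsilon$. The last term is uniformly $O(\varepsilon)$. So $\Omega+d(\chi\beta)$ tames $J$ for small $\varepsilon$.

Make this exact modification for each $i$, and restrict to $X^\circ$. Near $p_i$ the resulting form is $\Omega_i=\omega_{f_i}$ with $f_i(x)=x+\delta_i$. Since $f_i(b_i)>\delta_i$ for every $b_i>0$, Lemma 4 applies. ∎

## 4. Proof of Theorem 2

We make three choices, each by (T1).

**The almost complex structure.** *There are $\omega$-tame structures $J_\phi$, depending continuously on $\phi\in\mathcal T$, with $\phi^*J_\phi=J_0$.*

For a given $\phi$, the structure $\phi_*J_0$ on $\phi(B)$ is tame. In the chart (T2) we can extend it to a neighbourhood and cut it off, obtaining a tame extension $J$ on $X$. The tame extensions form a convex set. For $\psi$ near $\phi$, the structure $(g_\psi)_*J$ given by (T3) is a tame extension of $\psi_*J_0$. So local choices exist, and (T1) applies.

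**The form.** *The set*
$$U=\{(\phi,r)\in\mathcal T\times(0,1]:\ \mathcal C(J_\phi,\phi^r)\neq\emptyset\}$$
*is open, and there is a continuous choice $\tau(\phi,r)\in\mathcal C(J_\phi,\phi^r)$ on $U$.*

Let $\tau\in\mathcal C(J_\phi,\phi^r)$. For $(\psi,s)$ near $(\phi,r)$, use (T3) to write $\psi^s=g\circ\phi^r$, with $g$ near the identity and continuous in $(\psi,s)$. Then $g_*\tau$ is closed and cohomologous to $\omega$, and $(\psi^s)^*g_*\tau=\omega_0$. It tames $J_\psi$ because taming is an open condition. Thus $g_*\tau\in\mathcal C(J_\psi,\psi^s)$. This proves that $U$ is open and provides local choices.

**The scale.** *There is a continuous $\rho:\mathcal T\to(0,1]$ with $(\phi,\rho(\phi))\in U$ for all $\phi$.*

By Proposition 3, each set $\{r:(\phi,r)\in U\}$ is a nonempty interval. Since $U$ is open, constants provide local choices.

**The homotopy inverse.** For $(\phi,r)\in U$ and $t\in[0,1]$, use (T4) to define
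$$\Phi_t(\phi,r)=m_t^{\tau(\phi,r)}\circ\phi^r .$$
This embedding depends continuously on $(t,\phi,r)$. It satisfies $\Phi_0(\phi,r)=\phi^r$ and
$$\Phi_t(\phi,r)^*\omega=(1-t)\,(\phi^r)^*\omega+t\,\omega_0 .\tag{2}$$
By (2), $\Phi_t(\phi,r)\in\mathcal T$ for all $t$, and $\Phi_1(\phi,r)\in\mathcal E$. Define
$$R:\mathcal T\to\mathcal E,\qquad R(\phi)=\Phi_1(\phi,\rho(\phi)).$$

As a map $\mathcal T\to\mathcal T$, $R$ is homotopic to the identity. First follow $\phi^r$ as $r$ goes from $1$ to $\rho(\phi)$. Then follow $\Phi_t(\phi,\rho(\phi))$ as $t$ goes from $0$ to $1$.

As a map $\mathcal E\to\mathcal E$, $R$ is also homotopic to the identity. If $\phi\in\mathcal E$, then $\omega\in\mathcal C(J_\phi,\phi)$, so $(\phi,r)\in U$ for *all* $r\in(0,1]$ by Proposition 3(a). First follow $\Phi_t(\phi,1)$ as $t$ goes from $0$ to $1$; these embeddings are symplectic by (2). Then follow $\Phi_1(\phi,r)$ as $r$ goes from $1$ to $\rho(\phi)$. ∎

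## 5. Proof of Theorem 1

What remains is routine topology. Let $\mathcal F$ be the manifold of tuples $A=(A_1,\dots,A_n)$ of real linear isomorphisms $A_i:\mathbb C^2\to T_{p_i}X$, where the points $p_i$ are distinct and each $A_i^*\omega$ tames $J_0$.

**Lemma 6.** *The map $\mathcal T\to\mathcal F$, $\phi\mapsto(d\phi_i(0))_i$, is a homotopy equivalence.*

*Proof.* Both spaces are metrizable manifolds modelled on Fréchet spaces, so it suffices to prove that the map is a weak equivalence [15].

Let $A_s\in\mathcal F$, $s\in D^k$, be a continuous family, with a continuous lift $\phi_s\in\mathcal T$ over $\partial D^k$. On each ball use the Riemannian exponential map at the corresponding base point of $A_s$, and put
$$e_s=\exp\circ A_s\quad(s\in D^k),$$
$$\psi_{s,t}=\exp\circ\big((1-t)\exp^{-1}\circ\,\phi_s+tA_s\big)\quad(s\in\partial D^k,\ 0\le t\le1).$$
These are compact families of smooth maps, defined on a common neighbourhood of the centres, and their 1-jet at the centres is $A_s$. Hence there is one $r>0$ for which all $e_s^r$ and $\psi_{s,t}^r$ belong to $\mathcal T$.

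Shrinking deforms the pair $(A_s,\phi_s)$ to $(rA_s,\phi_s^r)$. The homotopy $\psi_{s,t}^r$ then deforms the lift $\phi_s^r$, over $rA_s$, to $e_s^r$. This last lift extends over $D^k$. As $k\ge0$ was arbitrary, the map is a weak equivalence. ∎

**The bundle $\mathcal E\to\mathcal E/G$.** The space $\mathcal E$ is an open $G$-invariant subset of a product of one-ball embedding spaces. By (F3), $\mathcal E\to\mathcal E/G$ is therefore a principal $G$-bundle.

Its base is metrizable. To see this, take a right-invariant metric $d_0$ defining the topology of $\operatorname{Diff}(X)$, and set
$$d(\phi,\psi)=\min\big(1,\ \inf\{d_0(g,\mathrm{id}):g\circ\phi=\psi\}\big).$$
By (T3) and continuity of composition, this metric induces the topology of $\mathcal E$. The group $G$ acts by isometries. Its orbits are closed, since an orbit consists of all embeddings with given ordered images. So the distance between orbits metrizes $\mathcal E/G$.

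**Passing to the quotient.** Let $K=\mathrm U(2)^n\subset G$. For a $K$-space $Y$, write $Y/\!/K=Y\times_KEK$ for the homotopy quotient. We use two standard consequences of Dold's theorems [6]:

- a fibre bundle with contractible fibre over a metrizable base is a homotopy equivalence;
- an equivariant map that is a homotopy equivalence induces a homotopy equivalence of homotopy quotients.

In particular, $Y/\!/K$ is contractible if the inclusion of a free orbit $K\to Y$ is a homotopy equivalence.

Consider the maps
$$\mathcal E/G\ \longleftarrow\ \mathcal E/\!/K\ \longrightarrow\ \mathcal F/\!/K\ \longrightarrow\ \operatorname{Conf}(n,X).$$

The left map is a bundle with fibre $G/\!/K$, which is contractible by (F3).

The middle map is induced by the equivariant map $\mathcal E\subset\mathcal T\to\mathcal F$. It is a homotopy equivalence by Theorem 2 and Lemma 6.

The right map is a bundle with fibre $F^n/\!/K$, where $F$ is the space of real linear automorphisms $A$ of $\mathbb C^2$ such that $A^*\omega_0$ tames $J_0$. The map $A\mapsto AJ_0A^{-1}$ makes $F$ a principal $\mathrm{GL}_2(\mathbb C)$-bundle over the space of $\omega_0$-tame complex structures, which is contractible by (T2). So $\mathrm U(2)\subset F$ is a homotopy equivalence, and $F^n/\!/K$ is contractible.

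All three maps are therefore homotopy equivalences, and $\mathcal E/G\simeq\operatorname{Conf}(n,X)$. As in [2], the equivalence is induced by sending an embedding to the centres of its balls. ∎
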